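\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\ee{\epsilon}
\def\vv{{\bf v}}
\def\vn{{\bf v}^{(n)}}
\def\Var{\mbox{\rm Var}}

\begin{document}

\begin{center}
{\large \bf One rescaling shows that planar passage times are not tight}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Give the edges $e$ of $\Z^2$ independent exponential passage times $X_e$
of mean one, and let $T(0,x)$ be the infimum of $\sum_{e \in \gamma} X_e$
over self-avoiding paths $\gamma$ from the origin to $x$; Kesten (1986)
surveys this model.  For $x$ at distance $n$, the variance of $T(0,x)$
is expected to grow like $n^{2/3}$.  Pemantle and Peres (1994) and
Newman and Piza (1995) proved that it is at least $C \log n$.  Pemantle
and Peres also proved that intervals of length $o(\sqrt{\log n})$ have
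vanishing probability, using the Markov structure of the growing cluster,
the shape theorem and a conditional central limit theorem.  Chatterjee
(2019) found a more elementary approach, in which the passage times are
slightly rescaled.  His conclusion is weaker: the probability of a short
interval stays away from one.  Bates and Chatterjee (2020) and Damron,
Hanson, Houdr\'e and Xu (2020) extended that conclusion to general
distributions.  Elboim (2024) obtained vanishing probability for all
absolutely continuous distributions, by controlling a one-parameter
family of perturbations on every dyadic scale and integrating a
Mermin--Wagner inequality over the parameter.  The purpose of this note
is to show that a single rescaling gives the whole theorem of Pemantle
and Peres, provided it is tested on a half-line instead of on the interval.
The proof is self-contained and uses only the inequalities of Markov
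and Cauchy--Schwarz.

\begin{thm} \label{main}
Fix a unit vector $\vv \in \R^2$, obtain $\vn \in \Z^2$ from $n \vv$ by
taking integer parts, and write $T = T(0,\vn)$.  For all $n \geq 2$ and
$a \leq b$,
\begin{equation} \label{bound}
\P (a \leq T \leq b) \leq \frac{168 \, (b-a)}{\sqrt{\log n}}
   + \frac{1}{\sqrt{n}} \, .
\end{equation}
In particular $\P (T \in [a_n , b_n]) \rightarrow 0$ whenever
$b_n - a_n = o(\sqrt{\log n})$, and $\Var (T) \geq C \log n$ for an
absolute constant $C > 0$.
\end{thm}

\noindent{Remark:} The rescaling below is essentially Chatterjee's, who
traces it to the Mermin--Wagner theorem, and (\ref{cost}) and (\ref{gain})
are explicit versions of his two estimates for it.  Lemma~\ref{paths} is a
standard path count; compare Kesten (1986).  What changes is the way the
estimates are combined.  Chatterjee uses the inequality
$$\P (a \leq T \leq b) \leq \tfrac12 \left[ 1 + d_{\rm TV} (T,T')
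   + \P (|T - T'| \leq b-a) \right] ,$$
where $d_{\rm TV}$ is the total variation distance between the laws.  Its
right side is never less than $1/2$.  Keeping the sign of $T - T'$ leads
to (\ref{key}), which has no constant term.

\medskip

\noindent{\sc Proof:}  Let $T'$ be any random variable on the same space
as $T$.  If $T \leq b$, then either $T' < a$ or $T - T' \leq b-a$.  Taking
probabilities and subtracting $\P (T < a)$ gives
\begin{equation} \label{key}
\P (a \leq T \leq b) \leq \big[ \P (T' < a) - \P (T < a) \big]
   + \P (T - T' \leq b-a) .
\end{equation}
We choose $T'$ to make both terms on the right small.

In proving (\ref{bound}) we may suppose $a < b$, since the case $a=b$
follows by letting $b \downarrow a$.  Put
$$N = n-1 , \qquad H = \sum_{j=1}^N \frac1j \geq \log n , \qquad
   s = \frac{42 \, (b-a)}{H} \, .$$
It is enough to bound the first term of (\ref{key}) by $4 s \sqrt{H}$ and
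the second by $\exp (-H/2)$.  We may also suppose $4 s \sqrt{H} < 1$, as
otherwise (\ref{bound}) is trivial; in particular $s < 1$.  Let $r(e)$ be
the larger of the $\ell^1$ norms of the endpoints of $e$.  Set
$\ee_e = s / r(e)$ if $r(e) \leq N$ and $\ee_e = 0$ otherwise, and let
$T'$ be the passage time from $0$ to $\vn$ when each $X_e$ is replaced
by $(1 - \ee_e) X_e$.  There are $4k$ vertices of norm $k \geq 1$, each
with at most two neighbors of norm $k-1$, so
$$u := \sum_e \ee_e^2 \leq \sum_{k=1}^N 8k \, \frac{s^2}{k^2}
   = 8 s^2 H < \frac12 \, .$$

Consider the first term of (\ref{key}).  The law of the rescaled edge times
has density
$$L = \prod_e \frac{1}{1 - \ee_e}
   \exp \left( - \frac{\ee_e X_e}{1 - \ee_e} \right)$$
with respect to the original law; only finitely many factors differ
from one.  From $\E \exp (-\lambda X_e) = 1/(1+\lambda)$ we get $\E L = 1$
and $\E L^2 = \prod_e (1 - \ee_e^2)^{-1} \leq (1-u)^{-1} \leq 1 + 2u$.
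By Cauchy--Schwarz,
\begin{equation} \label{cost}
\P (T' < a) - \P (T < a) = \E \big[ (L-1) {\bf 1}_{\{ T < a \}} \big]
   \leq \sqrt{\E L^2 - 1} \leq \sqrt{2u} ,
\end{equation}
which is at most $4 s \sqrt{H}$, as required.

For the second term we need to know that no path is very fast.

\begin{lem} \label{paths}
Let $h > 0$.  With probability at least $1 - \exp (-h)$, every
self-avoiding path $(e_1 , \ldots , e_k)$ from the origin, of any length
$k \geq 1$, satisfies
$$R_k := \sum_{j=1}^k (1 - 21 X_{e_j}) < h .$$
\end{lem}

Grant this for now, and suppose that its event occurs with $h = H/2$.  Along
any self-avoiding path $(e_1 , \ldots , e_N)$ from the origin,
$$H - 21 \sum_{j=1}^N \frac{X_{e_j}}{j}
   = \sum_{k=1}^{N-1} \left( \frac1k - \frac1{k+1} \right) R_k
   + \frac{R_N}{N} < \frac{H}{2} \, ,$$
because the middle expression is a weighted average of
$R_1 , \ldots , R_N$.  So the minimum $D$ of $\sum_{j=1}^N X_{e_j} / j$
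over these finitely many paths exceeds $H/42$.  The $\ell^1$ norm of $\vn$
is greater than $n-2$, so every self-avoiding path from $0$ to $\vn$ has at
least $N$ edges.  Its $j$th edge has $r(e_j) \leq j$, whence
$\ee_{e_j} \geq s/j$ for $j \leq N$.  The rescaling therefore reduces the
time of every such path by at least $sD$, and
\begin{equation} \label{gain}
T - T' \geq s D > \frac{s H}{42} = b-a .
\end{equation}
Thus the second term of (\ref{key}) is at most $\exp (-H/2)$, and
(\ref{bound}) follows.

The statement about $[a_n , b_n]$ is immediate from (\ref{bound}).  The
variance $\sigma^2$ of $T$ is finite, since $T$ is at most the time of a
fixed path.  Chebyshev's inequality and (\ref{bound}) give
$$\frac34 \leq \P (|T - \E T| \leq 2 \sigma)
   \leq \frac{672 \, \sigma}{\sqrt{\log n}} + \frac{1}{\sqrt2} \, ,$$
and since $3/4 > 1/\sqrt2$, this yields $\sigma^2 \geq C \log n$.

It remains to prove Lemma~\ref{paths}.  For a fixed self-avoiding path
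with $k$ edges, independence gives
$\E \exp (R_k) = (\exp (1) / 22)^k \leq 8^{-k}$, so
$\P (R_k \geq h) \leq 8^{-k} \exp (-h)$ by Markov's inequality.  At most
$4^k$ such paths start at the origin.  The total probability of failure
is therefore at most $\sum_{k \geq 1} 2^{-k} \exp (-h) = \exp (-h)$.
\hfill $\Box$

\medskip

Pemantle and Peres also showed, following a suggestion of Kesten, that the
logarithm becomes a power of $n$ when the minimizing path is confined to a
narrow strip.  The same argument recovers this.  Suppose there are
deterministic sets of $K_n$ edges that contain a minimizing path from $0$
to $\vn$ with probability $1 - o(1)$.  For $a<b$, take
$\ee_e = s = 42 (b-a)/N$ on this set and $\ee_e = 0$ elsewhere, so that
$u = s^2 K_n$.  We claim that, uniformly in $a$ and $b$,
$$\P (a \leq T \leq b) \leq \frac{42 \, (b-a) \sqrt{2 K_n}}{n-1} + o(1) .$$
This is trivial unless $u < 1/2$, in which case (\ref{cost}) bounds the
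first term of (\ref{key}) by $\sqrt{2u}$.  By Lemma~\ref{paths} with
$h = N/2$, with probability $1 - o(1)$ the set contains a minimizing path
whose time exceeds $N/42$, and then $T - T' \geq s T > b-a$.  This proves
the claim.  When $K_n = O(n^{1+\alpha})$ with $\alpha < 1$, intervals of
length $o(n^{(1-\alpha)/2})$ thus have vanishing probability, and
Chebyshev's inequality gives $\Var (T) \geq c \, n^{1-\alpha}$ for some
$c>0$ and all large $n$.

\begin{thebibliography}{9}

\bibitem{BC}
Bates, E. and Chatterjee, S. (2020).  Fluctuation lower bounds in planar
random growth models.  {\em Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 56} 2406--2427.

\bibitem{Ch}
Chatterjee, S. (2019).  A general method for lower bounds on fluctuations
of random variables.  {\em Ann. Probab.} {\bf 47} 2140--2171.

\bibitem{DHHX}
Damron, M., Hanson, J., Houdr\'e, C. and Xu, C. (2020).  Lower bounds for
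fluctuations in first-passage percolation for general distributions.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 56} 1336--1357.

\bibitem{El}
Elboim, D. (2024).  Small ball probabilities for the passage time in planar
first-passage percolation.  arXiv:2406.10971.

\bibitem{Ke}
Kesten, H. (1986).  Aspects of first passage percolation.  {\em Lecture
Notes in Math.} {\bf 1180} 125--264.

\bibitem{NP}
Newman, C. and Piza, M. (1995).  Divergence of shape fluctuations in two
dimensions.  {\em Ann. Probab.} {\bf 23} 977--1005.

\bibitem{PP}
Pemantle, R. and Peres, Y. (1994).  Planar first-passage percolation times
are not tight.  In {\em Probability and Phase Transition} (G. Grimmett,
ed.), Kluwer, 261--264.  arXiv:math/0404050.

\end{thebibliography}
\end{document}
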